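\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1 \rangle}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{On the speed and the far field of three-dimensional gravity-capillary solitary waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the three-dimensional water wave problem in finite depth has no finite energy solitary wave with Froude number larger than or equal to one, whatever the surface tension and the amplitude. This bound is optimal for strong surface tension. We also compute the far field of any subcritical wave, and deduce that its elevation changes sign and is not integrable.
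\end{abstract}

\section{Introduction}

\subsection{Statement of the results}

Consider an irrotational flow of an ideal fluid over a flat bed, under the action of gravity and surface tension. We choose units in which the density, the gravity and the depth at rest equal $1$, and denote by $(x,z) \in \R^2 \times \R$ the horizontal and vertical variables. A wave travelling with speed $c>0$ in the direction $e_1$ is described by a fluid domain $\Omega$, with free surface $S$, and a velocity potential $\varphi$, such that
\begin{equation}
\tag{WW}\label{WW}
\left\{
\begin{array}{ll}
\Delta \varphi + \partial_z^2 \varphi = 0 & \text{in } \Omega,\\
\partial_z \varphi = 0 & \text{on } \{z=0\},\\
(u - c e_1) \cdot \nu = 0 & \text{on } S,\\
c\, \partial_1 \varphi - \frac12 |u|^2 = z - 1 + \beta \kappa & \text{on } S.
\end{array}
\right.
\end{equation}
Here and below, the operators $\nabla$, $\div$ and $\Delta$ only act on the variable $x$. The velocity is $u = (v,w) = (\nabla \varphi, \partial_z \varphi)$, the outer unit normal is $\nu = (n,\nu_3)$, and $\kappa = \div_S \nu$ is the sum of the principal curvatures. In these units, $c$ is the Froude number and $\beta \geq 0$ is the Bond number.

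We are concerned with fully localised waves. We call $(\Omega,\varphi)$ a \emph{finite energy solution} to \eqref{WW} when the following conditions are met.
\begin{itemize}
\item[(H1)] The set $\Omega$ is open and connected, with $\mathcal{C}^2$ boundary $\{z=0\} \cup S$, and $\R^2 \times (0,h_-) \subset \Omega \subset \R^2 \times (0,h_+)$ for some $h_\pm > 0$.
\item[(H2)] For some $R_0>0$, the part of $S$ above $\{|x|>R_0\}$ is the graph $z = 1+\eta(x)$ of a $\mathcal{C}^2$ function $\eta \in H^1(\{|x|>R_0\})$.
\item[(H3)] The potential $\varphi$ is in $\mathcal{C}^1(\overline{\Omega})$, and $u \in L^2(\Omega)$.
\end{itemize}
No smallness, symmetry, sign or rate of decay is required, and the surface may overhang in a bounded region. We extend $\eta$ to $\R^2$ by letting $1+\eta(x)$ be the measure of $\{z : (x,z) \in \Omega\}$. The solution is \emph{trivial} when $\Omega = \R^2 \times (0,1)$ and $\varphi$ is constant.

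For $\beta = 0$, Craig \cite{Craig} excluded solitary waves of elevation, and Lokharu and Nilsson \cite{LN} recently proved the non-existence of fully localised solitary waves. We claim no novelty in that case. For $\beta>0$, solitary waves do exist, and the question becomes that of their possible speeds. Linear waves have phase speeds bounded from below by
$$c_{\min}(\beta) = \inf_{k>0} \Big( (1+\beta k^2) \frac{\tanh k}{k} \Big)^{\frac12}.$$
This number equals $1$ when $\beta \geq \frac13$, and lies in $(0,1)$ when $0<\beta<\frac13$. Small solitary waves bifurcate from it.

\begin{theorem}[\cite{GS,BGW}]
\label{known}
Let $\beta>0$, with $\beta \neq \frac13$. For any $c<c_{\min}(\beta)$ sufficiently close to $c_{\min}(\beta)$, problem \eqref{WW} has a non-trivial fully localised solution.
\end{theorem}

The case $\beta>\frac13$ is due to Groves and Sun \cite{GS}. There, the waves are modelled on the lumps of the KP I equation (see also \cite{BGSW,GW}). The case $\beta<\frac13$ is due to Buffoni, Groves and Wahl\'en \cite{BGW}. Larger waves were computed in \cite{PVC}, again with $c<c_{\min}(\beta)$. Faster waves are expected to radiate. To our knowledge, however, no upper bound on the speed had been proved for any $\beta>0$. Our main result provides one.

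\begin{theorem}
\label{main}
Let $\beta \geq 0$ and $c \geq 1$. Any finite energy solution to \eqref{WW} is trivial.
\end{theorem}

In view of Theorem \ref{known}, the supremum of the speeds of solitary waves is exactly $1$ for each $\beta>\frac13$, and it is not achieved. The statement is specific to the presence of a transverse variable, since the classical two-dimensional solitary waves have speeds $c>1$.

The proof also describes subcritical waves at infinity. Let $\psi = \varphi(\cdot,0)$ be the potential on the bed. We will check that $\nabla \psi \in L^2(\R^2)$, and we set
\begin{equation}
\label{defD}
D = \int_\Omega |u|^2 + \frac{c^2}{2} \int_{\R^2} |\nabla \psi|^2.
\end{equation}
When $c<1$, we also denote
$$\eps = \sqrt{1-c^2}, \quad \eta_R(x) = R^2 \eta(Rx), \quad \text{and} \quad \eta_\infty(x) = \frac{D}{2\pi\eps}\, \frac{x_1^2 - \eps^2 x_2^2}{(x_1^2+\eps^2 x_2^2)^2}.$$

\begin{theorem}
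\label{far}
Let $\beta \geq 0$, and let $(\Omega,\varphi)$ be a non-trivial finite energy solution to \eqref{WW}, so that $c<1$.

\noindent i) We have $D>0$, and $\eta_R \to \eta_\infty$ in $\mathcal{D}'(\R^2 \setminus \{0\})$, as $R \to +\infty$. In particular, neither the positive part nor the negative part of $\eta$ is integrable, and $|x|^2 \eta(x)$ does not tend to $0$ at infinity.

\noindent ii) Assume moreover that $c<c_{\min}(\beta)$, and that $\eta$, $\nabla \eta$ and $u$ tend uniformly to $0$, as $|x| \to +\infty$. Then, the convergence holds in $L^r_{\rm loc}(\R^2 \setminus \{0\})$ for any $1 \leq r<+\infty$, and there is a constant $K>0$ such that, for $R$ large enough,
\begin{equation}
\label{decay}
\frac{1}{K R^2} \leq \int_{\Omega \cap \{|x|>R\}} |u|^2 + \int_{|x|>R} \big( \eta^2 + |\nabla \eta|^2 \big) \leq \frac{K}{R^2}.
\end{equation}
\end{theorem}

Part i) rules out waves of elevation and waves of depression, and thereby extends Craig's theorem to any surface tension. When $\beta \geq \frac13$, the condition on the speed in part ii) always holds, by Theorem \ref{main}. In infinite depth, a dipole expansion with a coefficient given by the kinetic energy was obtained by Wheeler \cite{Wheeler}, assuming algebraic decay.

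Our last result is a quantitative form of the case $c=1$ of Theorem \ref{main}. When $S$ is a graph over the whole plane, we introduce
$$e = \int_0^{1+\eta} |u|^2 \, dz + |\nabla \psi|^2 + \eta^2 + |\nabla \eta|^2, \quad \text{and} \quad E = \int_{\R^2} e.$$

\begin{theorem}
\label{trans}
Let $\beta>0$ and $\Lambda>1$. There exist positive constants $\delta$ and $K$, depending only on $\beta$ and $\Lambda$, with the following property. Consider a finite energy solution with $\frac12 \leq c<1$, whose surface is a graph satisfying $\Lambda^{-1} \leq 1+\eta \leq \Lambda$ and $|\nabla \eta| \leq \Lambda$. If the integral of $e$ outside $[-L_1,L_1] \times [-L_2,L_2]$ is at most $\delta E$, then
$$E \leq K \eps \big( 1 + \eps L_1 + \eps^2 L_2 \big)^2.$$
\end{theorem}

A wave which is localised on the KP I scales $\eps^{-1}$ and $\eps^{-2}$ therefore has energy $O(\eps)$. This is the order of the energy of a lump of amplitude $\eps^2$, although no smallness is assumed.

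\begin{remark}
For $\beta \geq \frac13$, Theorem \ref{main} excludes all the speeds $c \geq c_{\min}(\beta)$. For $0<\beta<\frac13$, we do not settle the range $c_{\min}(\beta) \leq c<1$. In this range, we only obtain the restrictions in Theorem \ref{far} i) and Theorem \ref{trans}.
\end{remark}

\subsection{Some elements in the proofs}

Integrating the conservation laws in the vertical direction, we reduce \eqref{WW} to an exact equation for $\eta$ on $\R^2$. Its principal part at low frequencies is the shallow water operator $c^2 \partial_1^2 - \Delta$. Each of the other terms is a derivative of order two or three of a finite measure, or a derivative of order four of a function in $L^2(\R^2)$. Setting $b = \frac12 |\nabla \psi|^2$ and $\widehat f(\xi) = \int_{\R^2} e^{-ix\cdot\xi} f(x)\,dx$, this gives

\begin{prop}
\label{low}
Given a finite energy solution to \eqref{WW}, there exist a finite $\R^2$-valued measure $\p$, a number $M \geq 0$ and a non-negative function $Z \in L^2(\R^2)$ such that
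\begin{equation}
\label{key}
\Big| \big( |\xi|^2 - c^2 \xi_1^2 \big) \widehat\eta(\xi) + A(\xi) \Big| \leq M |\xi|^3 + |\xi|^4 Z(\xi),
\end{equation}
for almost every $\xi \in \R^2$, where
$$A(\xi) = |\xi|^2\, \widehat b(\xi) + c\, \xi_1\, \xi \cdot \widehat\p(\xi).$$
\end{prop}

The surface tension does not appear in the leading source term $A$. The measure $\p$, which is defined in \eqref{measures} below, is a density of momentum. Its total mass has a sign.

\begin{lemma}
\label{impulse}
We have
$$c\, \widehat\p(0) = \Big( \int_\Omega |u|^2, 0 \Big).$$
\end{lemma}

When $c \geq 1$, the symbol $|\xi|^2 - c^2\xi_1^2$ vanishes on a line through the origin. Along this line, the two terms in $A$ add up, and $A(\xi)/\xi_1^2 \to D$, as $\xi \to 0$. We integrate the square of \eqref{key} on a neighbourhood of the line, of length $\lambda$ and width $\lambda^3$. On such a set, the square integrability of $\widehat\eta$ and $Z$ is just enough to force $D=0$.

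The idea of reading an obstruction on the characteristic cone is due to Gravejat, who used it to exclude supersonic, and planar sonic, travelling waves for the Gross-Pitaevskii equation \cite{Gr1,Gr2} (see also Mari\c{s} \cite{Maris}). For the KP I equation, the link between the singularity of the symbol at the origin and the decay $|x|^{-2}$ is found in \cite{dBS,Gr3}. In Theorem \ref{trans}, we combine $L^1$-bounds on the nonlinear terms with Fourier analysis in the KP I scaling, as done for the Gross-Pitaevskii equation by B\'ethuel, Gravejat and Saut \cite{BGS}. Lemmas \ref{impulse} and \ref{virial} are counterparts of classical two-dimensional identities (see e.g. \cite{LH}). What is new here is Proposition \ref{low}, for waves of any size and under the sole assumptions (H1)--(H3), together with the positivity of $A$ on the cone.

\subsection{Outline of the paper}

Section \ref{Prop} gathers the averaged conservation laws and the resulting integral identities. Proposition \ref{low} is derived in Section \ref{Low}. We prove Theorems \ref{main} and \ref{trans} in Section \ref{Speed}, and Theorem \ref{far} in Section \ref{Far}. The letter $K$ stands for positive constants which may change from line to line.

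\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\numberwithin{remark}{section}

\section{Some properties of finite energy solutions to \eqref{WW}}
\label{Prop}

We fix a finite energy solution, with arbitrary $c>0$ and $\beta \geq 0$, and set
$$U = u - c e_1, \quad q = c\, \partial_1 \varphi - \frac12 |u|^2, \quad \text{and} \quad \theta(x,z) = \varphi(x,z) - \psi(x).$$

\subsection{Vertical integration}

Given a function $f$ on $\Omega$, we denote
$$\av{f}(x) = \int_{\{z \,:\, (x,z) \in \Omega\}} f(x,z)\, dz,$$
so that $\av{1} = 1+\eta$. Given a continuous function $f$ on $S$, we define a Radon measure $[f]$ on $\R^2$ by
$$\int_{\R^2} \zeta \, d[f] = \int_S \zeta(x) f(x,z) \, dS, \quad \forall \zeta \in \mathcal{C}_c(\R^2).$$
This measure is finite when $f \in L^1(S)$.

Let $X = (X',X_3)$ be a vector field in $\mathcal{C}(\overline\Omega) \cap \mathcal{C}^1(\Omega)$, whose three-dimensional divergence extends continuously to $\overline\Omega$. The divergence theorem applied to $\zeta X$ reads
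\begin{equation}
\label{gauss}
\div \av{X'} + [X \cdot \nu] - X_3(\cdot,0) = \av{\div X' + \partial_z X_3} \quad \text{in } \mathcal{D}'(\R^2).
\end{equation}
The choices $X = e_j$, for $j=1,2$, and $X = (z-1)e_3$ give
\begin{equation}
\label{geom}
[n] = -\nabla \eta, \quad \text{and} \quad [(z-1)\nu_3] = \eta.
\end{equation}
Similarly, the formula $\int_S \div_S(\zeta e_j) = \int_S \kappa \zeta \nu_j$ may be written as
\begin{equation}
\label{curv}
[\kappa \nu_3] = \div [\nu_3 n], \quad \text{and} \quad [\kappa n_j] = \div [n_j n] - \partial_j [1], \quad j=1,2.
\end{equation}

\begin{lemma}
\label{integ}
The functions $\eta$, $\nabla \psi$, $\av{|u|}$, $\av{|\theta|}$ and $\av{z^m} - \frac{1}{m+1}$, for $m=1,2$, belong to $L^2(\R^2)$, and $\theta$ belongs to $L^2(\Omega)$. The functions $\theta n$, $(z-1)\theta\nu_3$, $1-\nu_3$ and $|n|^2$ belong to $L^1(S)$.
\end{lemma}

\begin{proof}
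The even reflection of $\varphi$ is harmonic in $\R^2 \times (-h_-,h_-)$. Hence, $|\nabla \psi(x)|^2$ is bounded by the mean value of $|u|^2$ on the ball of centre $(x,0)$ and radius $h_-$. Integrating in $x$, we obtain $\nabla \psi \in L^2(\R^2)$. We also have $\av{|u|}^2 \leq h_+ \av{|u|^2}$.

For the other assertions, it is enough to consider the region $|x|>R_0$, since the remaining parts of $\overline\Omega$ and $S$ are compact. In this region, $|\theta| \leq \av{|u|}$ and $\av{z^m} = \frac{(1+\eta)^{m+1}}{m+1}$, while
$$n \, dS = -\nabla \eta \, dx, \quad \nu_3 \, dS = dx, \quad \text{and} \quad (1-\nu_3)\, dS \leq \frac12 |\nabla \eta|^2 dx.$$
Since $|n|^2 \leq 2(1-\nu_3)$, we conclude by (H2) and the Cauchy-Schwarz inequality.
\end{proof}

We may therefore introduce the finite measures
\begin{equation}
\label{measures}
\p = \eta \nabla \psi + [\theta n], \quad \m = [(z-1)\theta \nu_3], \quad \n = \av{wv} - \beta [(1-\nu_3) n],
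\end{equation}
as well as the vector fields in $L^2(\R^2)$,
$$Y_m = \frac1m \Big( \av{z^m v} - c \Big( \av{z^m} - \frac{1}{m+1} \Big) e_1 \Big), \quad m=1,2.$$

\begin{lemma}
\label{trivial}
If $D=0$, then the solution is trivial.
\end{lemma}

\begin{proof}
In this case $u=0$, so that $n_1=0$ on $S$ by the kinematic condition. The characteristic function of $\Omega$ is then independent of $x_1$. By (H2), $\Omega$ is the region below the graph of $1+\eta$, where $\eta$ only depends on $x_2$. Since $\eta \in L^2(\R^2)$, it vanishes.
\end{proof}

\subsection{Conservation of mass and momentum}

\begin{lemma}
\label{mass}
We have
\begin{equation}
\label{mass1}
\div \av{v} = c\, \partial_1 \eta, \quad \av{w} = \div Y_1, \quad \av{zw} = \div Y_2,
\end{equation}
and
\begin{equation}
\label{mass2}
\av{v} = \nabla \psi + \p + \nabla \av{\theta}, \quad \av{\theta} = \m + \div (Y_1-Y_2).
\end{equation}
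\end{lemma}

\begin{proof}
The field $U$ is divergence free and tangent to $\partial\Omega$. Identities \eqref{mass1} follow from \eqref{gauss} with $X = z^m U$, for $m=0,1,2$. The choices $X = \theta e_j$, for $j=1,2$, and $X = (z-1)\theta e_3$ give
$$\nabla \av{\theta} + [\theta n] = \av{v} - (1+\eta)\nabla \psi, \quad \text{and} \quad \m = \av{\theta} + \av{(z-1)w},$$
since $\theta$ vanishes on the bed. This is \eqref{mass2}.
\end{proof}

\begin{lemma}
\label{mom}
We have
\begin{equation}
\label{vertical}
c\, \partial_1 \psi - \eta = b + \div \n - \beta \Delta \eta - c\, \partial_1 \div Y_1.
\end{equation}
Moreover, the distribution $c\, \partial_1 \p - \div \mathfrak{T}$ is a gradient, where $\mathfrak{T}$ denotes the finite, symmetric matrix-valued measure $\av{v \otimes v} + \beta [n \otimes n]$.
\end{lemma}

\begin{proof}
Since $u$ is the gradient of a harmonic function, the three fields $u_j U + q e_j$ are divergence free in $\Omega$. For $j=3$, formula \eqref{gauss} gives
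$$\div \av{wv} - c\, \partial_1 \av{w} + [q \nu_3] = q(\cdot,0) = c\, \partial_1 \psi - b.$$
On $S$, we have $q = z-1+\beta\kappa$. Hence, by \eqref{geom} and \eqref{curv},
$$[q\nu_3] = \eta + \beta \div [\nu_3 n] = \eta - \beta \Delta \eta - \beta \div [(1-\nu_3) n].$$
Together with \eqref{mass1}, this proves \eqref{vertical}.

For $j=1,2$, we obtain in the same way
$$\div \av{v_j v} - c\, \partial_1 \av{v_j} + \partial_j \av{q} + [(z-1)n_j] + \beta \div [n_j n] - \beta \partial_j [1] = 0.$$
Here, $[(z-1)n_j] = -\partial_j \av{z-1}$ by \eqref{gauss}, and $\av{v} - \p$ is a gradient by \eqref{mass2}. The second assertion follows.
\end{proof}

\subsection{Integral identities}

We denote $\mathcal{A}_R = \{R<|x|<2R\}$ and $\chi_R = \chi(\cdot/R)$, where $\chi$ is smooth, equal to $1$ for $|x| \leq 1$, and to $0$ for $|x| \geq 2$.

\begin{proof}[Proof of Lemma \ref{impulse}]
Given $\mu \in \R$, we apply \eqref{gauss} to $X = (\varphi-\mu)U$. This yields
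$$\div \av{(\varphi-\mu) v} - c\, \partial_1 \av{\varphi-\mu} = \av{|u|^2} - c \av{v_1}.$$
Using \eqref{mass2} and the identity $\av{\varphi-\mu} = (1+\eta)(\psi-\mu) + \av{\theta}$, we deduce
$$\av{|u|^2} - c\, \p_1 = \div \Big( \av{\theta v} + (\psi-\mu) \big( \av{v} - c \eta e_1 \big) \Big).$$
We test this equation against $\chi_R$, taking for $\mu$ the mean value of $\psi$ on $\mathcal{A}_R$. By the Poincar\'e inequality, the right-hand side is bounded by
$$\frac{K}{R} \| \theta \|_{L^2(\Omega)} \| v \|_{L^2(\Omega)} + K \| \nabla \psi \|_{L^2(\mathcal{A}_R)} \big\| \av{v} - c \eta e_1 \big\|_{L^2(\R^2)},$$
which tends to $0$, as $R \to +\infty$. Hence, $c\, \widehat{\p}_1(0) = \int_\Omega |u|^2$.

For the second component, we take the Fourier transform of the curl of $c\,\partial_1 \p - \div \mathfrak{T}$. Setting $\xi^\perp = (-\xi_2,\xi_1)$, Lemma \ref{mom} provides the identity between continuous functions
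$$c\, \xi_1\, \xi^\perp \cdot \widehat\p(\xi) = \xi^\perp \cdot \widehat{\mathfrak{T}}(\xi) \xi.$$
We divide by $|\xi|^2$, and let $\xi \to 0$ along each coordinate axis. We obtain $c\, \widehat\p_2(0) = \widehat{\mathfrak{T}}_{21}(0)$ and $\widehat{\mathfrak{T}}_{12}(0) = 0$. Since $\mathfrak{T}$ is symmetric, $\widehat\p_2(0) = 0$.
\end{proof}

The next identity is only used for Theorem \ref{trans}.

\begin{lemma}
\label{virial}
If $S$ is the graph of $1+\eta$ over $\R^2$, with $\nabla \eta$ bounded, then
$$\int_{\R^2} \Big( \eta^2 + \frac{\beta |\nabla \eta|^2}{\sqrt{1+|\nabla \eta|^2}} \Big) = \int_\Omega \Big( w^2 + \frac12 |u|^2 \Big) + \int_{\R^2} b.$$
\end{lemma}

\begin{proof}
Formula \eqref{gauss} with $X = (z-1)(wU+qe_3)$ gives
$$\div \av{(z-1) w (v-ce_1)} + \eta (\eta+\beta\kappa) = \av{w^2} + \av{q} - q(\cdot,0).$$
We have $\kappa = -\div \big( \nabla \eta / \sqrt{1+|\nabla \eta|^2} \big)$ and, by \eqref{mass2},
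$$\av{q} - q(\cdot,0) = c\, \p_1 + c\, \partial_1 \av{\theta} - \frac12 \av{|u|^2} + b.$$
Therefore,
$$\eta^2 + \frac{\beta |\nabla \eta|^2}{\sqrt{1+|\nabla \eta|^2}} = \av{w^2} - \frac12 \av{|u|^2} + c\, \p_1 + b + \div G,$$
with $G \in L^1(\R^2) + L^2(\R^2)$. The functions $\nabla \chi_R$ tend to $0$ uniformly, and weakly in $L^2(\R^2)$. We conclude by testing against $\chi_R$ and using Lemma \ref{impulse}.
\end{proof}

\section{\eqref{WW} at low frequencies}
\label{Low}

It remains to eliminate $\psi$ between the two conservation laws.

\begin{proof}[Proof of Proposition \ref{low}]
By Lemma \ref{mass},
$$\Delta \psi - c\, \partial_1 \eta = -\div \p - \Delta \m - \Delta \div (Y_1-Y_2).$$
We apply $c\,\partial_1$ to this equation, and subtract the result from the Laplacian of \eqref{vertical}. The terms in $Y_1$ cancel, and we are left with
\begin{equation}
\label{exact}
\begin{split}
c^2 \partial_1^2 \eta - \Delta \eta = {} & \Delta b + c\, \partial_1 \div \p + \Delta \big( \div \n + c\, \partial_1 \m \big)\\
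& - \beta \Delta^2 \eta - c\, \partial_1 \Delta \div Y_2.
\end{split}
\end{equation}
The Fourier transform of each term is a locally integrable function. Inequality \eqref{key} follows, with
\begin{equation}
\label{MZ}
M = |\n|(\R^2) + c\, |\m|(\R^2), \quad \text{and} \quad Z = \beta |\widehat\eta| + c\, |\widehat{Y_2}|. \qedhere
\end{equation}
\end{proof}

\begin{remark}
For small long waves with $c$ close to $1$, one formally has $\partial_1 \psi \simeq \eta$ and $w \simeq -z\, \partial_1 \eta$. Then, $b + \p_1 \simeq \frac32 \eta^2$ and $\div Y_2 \simeq -\frac13 \partial_1 \eta$, so that \eqref{exact} reduces to the steady KP equation
$$\Big( \beta - \frac13 \Big) \partial_1^4 \eta - (1-c^2) \partial_1^2 \eta - \partial_2^2 \eta = \frac32 \partial_1^2 (\eta^2).$$
This approximation plays no role in the proofs.
\end{remark}

\section{Restrictions on the speed}
\label{Speed}

\subsection{Proof of Theorem \ref{main}}

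Assume that $c \geq 1$, and set $\gamma = \sqrt{c^2-1}$. Given $0<\lambda<1$, we consider the set
$$T_\lambda = \big\{ \xi \in \R^2 : \lambda \leq \xi_1 \leq 2\lambda, \ |\xi_2 - \gamma \xi_1| \leq \lambda^3 \big\},$$
whose measure is $2\lambda^4$. On this set, $|\xi| \leq K\lambda$ and
$$\big| |\xi|^2 - c^2\xi_1^2 \big| = |\xi_2-\gamma\xi_1|\, |\xi_2+\gamma\xi_1| \leq K \lambda^4,$$
where $K$ does not depend on $\lambda$. Moreover, $|\xi|^2/\xi_1^2 \to c^2$ uniformly on $T_\lambda$, as $\lambda \to 0$. The functions $\widehat b$ and $\widehat\p$ are continuous, so that, by Lemma \ref{impulse} and \eqref{defD},
$$\sup_{\xi \in T_\lambda} \Big| \frac{A(\xi)}{\xi_1^2} - D \Big| \to 0, \quad \text{as } \lambda \to 0.$$
Suppose that $D>0$. For $\lambda$ small enough, we then have $|A(\xi)| - M|\xi|^3 \geq \frac{D}{2}\lambda^2$ on $T_\lambda$, and \eqref{key} yields
$$D \leq K \lambda^2 \big( |\widehat\eta(\xi)| + Z(\xi) \big),$$
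for almost every $\xi \in T_\lambda$. We square this inequality and integrate it on $T_\lambda$. The powers of $\lambda$ cancel, and
$$D^2 \leq K \int_{T_\lambda} \big( |\widehat\eta|^2 + Z^2 \big).$$
The right-hand side tends to $0$ with $\lambda$, since $\widehat\eta$ and $Z$ belong to $L^2(\R^2)$. This is a contradiction. Hence $D=0$, and the solution is trivial by Lemma \ref{trivial}. \qed

\subsection{Proof of Theorem \ref{trans}}

In this subsection, the constants only depend on $\beta$ and $\Lambda$. We may assume that $E>0$. Since $c \geq \frac12$ and $|\nabla \eta| \leq \Lambda$, Lemma \ref{virial} gives
\begin{equation}
\label{ED}
E \leq K D.
\end{equation}
The pointwise bounds in the proof of Lemma \ref{integ} now hold on the whole plane. They show that $\p$, $\m$ and $\n$ are functions, and that
$$b + |\p| + |\m| + |\n| + |Y_2|^2 \leq K e.$$
In view of \eqref{MZ}, we deduce
\begin{equation}
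\label{bounds}
M + \|\widehat\eta\|_{L^2(\R^2)}^2 + \|Z\|_{L^2(\R^2)}^2 \leq K E.
\end{equation}
Given $0<\delta<1$, to be fixed below, we set
$$\lambda = \frac{\delta \eps}{1+\eps L_1+\eps^2 L_2}, \quad \text{and} \quad T = [\lambda,2\lambda] \times [-\eps\lambda,\eps\lambda].$$
When $\xi \in T$ and $x \in [-L_1,L_1] \times [-L_2,L_2]$, we have $|x \cdot \xi| \leq 2\delta$. The assumption on $e$ then implies
$$|\widehat b(\xi) - \widehat b(0)| + |\widehat\p(\xi) - \widehat\p(0)| \leq K \delta E, \quad \forall \xi \in T.$$
On $T$, we also have $c\,\xi_1 \leq |\xi| \leq 3\lambda \leq 3\delta$. Using Lemma \ref{impulse} and \eqref{bounds}, we obtain
$$|A(\xi)| - M|\xi|^3 \geq \lambda^2 (D - K\delta E).$$
By \eqref{ED}, we can fix $\delta$ so that the right-hand side is at least $\frac{D}{2}\lambda^2$. Finally, $\lambda \leq \eps$, and
$$|\xi|^2 - c^2\xi_1^2 = \eps^2\xi_1^2 + \xi_2^2 \leq 5\eps^2\lambda^2 \quad \text{on } T.$$
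Thus, \eqref{key} and \eqref{ED} give $E \leq K\eps^2 (|\widehat\eta| + Z)$ almost everywhere on $T$. We square and integrate on $T$, whose measure is $2\eps\lambda^2$. By \eqref{bounds}, $\eps\lambda^2 E^2 \leq K\eps^4 E$. This means that $E \leq K\eps^3\lambda^{-2}$, which is the desired estimate. \qed

\section{Asymptotics of subcritical waves}
\label{Far}

We now consider a non-trivial solution. By Theorem \ref{main} and Lemma \ref{trivial}, $c<1$ and $D>0$. The constants may depend on the solution, but not on $R$.

\subsection{Weak convergence}

\begin{proof}[Proof of Theorem \ref{far} i)]
We have $\widehat{\eta_R}(\xi) = \widehat\eta(\xi/R)$, and $\eps^2\xi_1^2+\xi_2^2 \geq \eps^2|\xi|^2$. Inequality \eqref{key} therefore gives
\begin{equation}
\label{scaled}
\bigg| \widehat{\eta_R}(\xi) + \frac{|\xi|^2\, \widehat b(\xi/R) + c\, \xi_1\, \xi \cdot \widehat\p(\xi/R)}{\eps^2\xi_1^2+\xi_2^2} \bigg| \leq \frac{1}{\eps^2} \Big( \frac{M|\xi|}{R} + \frac{|\xi|^2}{R^2} Z\Big( \frac{\xi}{R} \Big) \Big).
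\end{equation}
The $L^2$-norm of $R^{-2}Z(\cdot/R)$ is $O(R^{-1})$. The fraction on the left is uniformly bounded and converges pointwise. Using Lemma \ref{impulse}, and writing $|\xi|^2 = (\eps^2\xi_1^2+\xi_2^2) + c^2\xi_1^2$, we conclude that
$$\widehat{\eta_R} \to -\widehat b(0) - \frac{D\, \xi_1^2}{\eps^2\xi_1^2+\xi_2^2} \quad \text{in } \mathcal{S}'(\R^2), \quad \text{as } R \to +\infty.$$
The function $\Gamma(x) = -\frac{1}{4\pi\eps} \log(x_1^2+\eps^2x_2^2)$ is the fundamental solution of $-\eps^2\partial_1^2-\partial_2^2$. The limit of $\eta_R$ is thus $-\widehat b(0)\delta_0 + D\, \partial_1^2\Gamma$, which equals $\eta_\infty$ away from the origin.

In particular, $\eta_R$ does not tend to $0$ uniformly on $\mathcal{A}_1$, so that $|x|^2\eta(x)$ does not tend to $0$. Next, take a non-zero test function $0 \leq \zeta \leq 1$, supported in $\mathcal{A}_1 \cap \{|x_1|>\eps|x_2|\}$. Then,
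$$\int_{\mathcal{A}_R} \max\{\eta,0\} \geq \int_{\R^2} \eta_R\, \zeta \to \int_{\R^2} \eta_\infty\, \zeta > 0.$$
Summing over dyadic values of $R$, we see that the positive part of $\eta$ is not integrable. The same argument in the region $\{|x_1|<\eps|x_2|\}$ applies to the negative part.
\end{proof}

We record a bound for later use. By Lemma \ref{mass}, the field $\av{v}$ has divergence $c\,\partial_1\eta$, and the same curl as $\p$. Hence, $|\widehat{\av{v}}| \leq c|\widehat\eta| + |\widehat\p|$. Setting $Q_R(x) = R^2\av{v}(Rx)$, we deduce from \eqref{scaled} that
\begin{equation}
\label{weak}
\|\eta_R\|_{H^{-3}(\R^2)} + \|Q_R\|_{H^{-3}(\R^2)} \leq K, \quad \forall R \geq 1.
\end{equation}

\subsection{Strong convergence}

\begin{proof}[Proof of Theorem \ref{far} ii)]
Notice that $\beta>0$, since $c_{\min}(0)=0$. For $|x|>R_0$ and $0 \leq s \leq 1$, we set
$$\Phi(x,s) = \varphi\big( x, s(1+\eta(x)) \big), \quad \text{and} \quad W = W(\eta,\Phi) = (\eta,\nabla\eta,\nabla\Phi,\partial_s\Phi).$$
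By assumption, $W$ tends uniformly to $0$ at infinity. We denote by $\|\cdot\|_R$ the norm of $L^2(\mathcal{A}_R \times (0,1))$, and introduce
$$a(R) = R\|W\|_R, \quad \text{and} \quad \tilde a(R) = a(R/2) + a(R) + a(2R).$$
Since the energy is finite, $a(R) \leq KR$. Our aim is to show that $a$ is bounded.

\begin{step}
\label{cacc}
For $R$ large enough, $R^2\|\nabla W\|_R \leq K\tilde a(R)$.
\end{step}

Problem \eqref{WW} is the Euler-Lagrange system of Luke's functional \cite{Luke}, to which the surface energy is added. In the variables $(x,s)$, this means that $(\eta,\Phi)$ is a critical point of $\iint \mathcal{L}(s,W)\,dx\,ds$, with respect to $\mathcal{C}^1$ variations compactly supported in $\{|x|>R_0\} \times [0,1]$, where
\begin{align*}
\mathcal{L} = {} & \frac{1+\eta}{2} \Big| \nabla\Phi - \frac{s\,\partial_s\Phi}{1+\eta}\nabla\eta \Big|^2 + \frac{(\partial_s\Phi)^2}{2(1+\eta)} - c \big( \eta\,\partial_1\Phi - s\,\partial_1\eta\,\partial_s\Phi \big)\\
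& + \frac{\eta^2}{2} + \beta\sqrt{1+|\nabla\eta|^2}.
\end{align*}
After integration by parts, the second variation at $W=0$, in a compactly supported direction $(f,G)$, is equal to
$$\iint \big( |\nabla G|^2 + (\partial_sG)^2 \big) + \int_{\R^2} \big( f^2 + \beta|\nabla f|^2 \big) - 2c\int_{\R^2} f\,\partial_1G(\cdot,1).$$
We have
$$\int_0^1 \big( |\xi|^2|\widehat G|^2 + |\partial_s\widehat G|^2 \big) ds \geq |\xi|\tanh|\xi|\; |\widehat G(\xi,1)|^2.$$
By Plancherel's formula and the definition of $c_{\min}(\beta)$, the last term of the second variation is thus bounded by $c/c_{\min}(\beta)$ times the sum of the first two. The second variation therefore controls $\iint |W(f,G)|^2$.

Let now $V$ be a horizontal difference quotient of $(\eta,\Phi)$, with step at most $1$. It satisfies
$$\iint \mathcal{B}\big( W(V), W(V') \big) = 0,$$
for any variation $V'$ supported in $\{|x|>R_0+1\}$. Here, $\mathcal{B}(x,s)$ is a symmetric bilinear form, which tends to $\partial_W^2\mathcal{L}(s,0)$ as $|x| \to +\infty$, uniformly in $s$ and in the step. Let $\zeta(x)$ be a cut-off function equal to $1$ on $\mathcal{A}_R$, supported in $\{\frac23R<|x|<3R\}$, and such that $|\nabla\zeta| \leq K/R$. We write $W(\zeta V) = \zeta W(V) + C$, where $|C| \leq K|V|/R$. The choice $V' = \zeta^2V$ gives
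$$\iint \mathcal{B}\big( W(\zeta V), W(\zeta V) \big) = \iint \mathcal{B}(C,C).$$
For large $R$, the left-hand side controls $\|W(V)\|_R^2$, while the right-hand side is at most $KR^{-4}\tilde a(R)^2$. Step \ref{cacc} follows when the step of the quotient tends to $0$.

\begin{step}
\label{reduc}
For $R$ large enough, $\|W\|_R \leq K \big( \|\eta\|_R + \|\av{v}\|_R + \|\nabla W\|_R \big)$.
\end{step}

The function $\nabla\eta$ is a component of $\nabla W$. Considering $v$ and $w$ as functions of $(x,s)$, we set
$$H = (1+\eta)v = (1+\eta)\nabla\Phi - s\,\partial_s\Phi\,\nabla\eta, \quad \text{and} \quad J = w - s\nabla\eta\cdot(v-ce_1).$$
Incompressibility reads $\partial_sJ = c\,\partial_1\eta - \div H$, and $J$ vanishes for $s=0$. Since $|\nabla H| \leq K|\nabla W|$, we obtain $\|J\|_R \leq K\|\nabla W\|_R$. The same bound holds for $\partial_s\Phi = (1+\eta)w$, because $v$ is bounded.

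Next, $\partial_s\nabla\Phi$ is a component of $\nabla W$, so that
$$\Big\| \nabla\Phi - \int_0^1\nabla\Phi\,ds \Big\|_R \leq \|\nabla W\|_R.$$
Finally, $\av{v} = \int_0^1H\,ds$ and $|H-\nabla\Phi| \leq K|W|^2$. This quadratic error is absorbed for large $R$, which proves Step \ref{reduc}.

\begin{step}
The function $a$ is bounded at infinity.
\end{step}

By Step \ref{cacc} and the bound on $\nabla H$, the $L^2(\mathcal{A}_1)$-norms of $\nabla\eta_R$ and $\nabla Q_R$ are at most $K\tilde a(R)$. For any $\tau>0$, the compactness of the embedding of $H^1(\mathcal{A}_1)$ into $L^2(\mathcal{A}_1)$ provides a constant $K_\tau$ such that
$$\|f\|_{L^2(\mathcal{A}_1)} \leq \tau\|\nabla f\|_{L^2(\mathcal{A}_1)} + K_\tau\|f\|_{H^{-3}(\R^2)}.$$
We apply this inequality to $\eta_R$ and $Q_R$, whose norms in $L^2(\mathcal{A}_1)$ are $R\|\eta\|_R$ and $R\|\av{v}\|_R$. Combining \eqref{weak} with Steps \ref{cacc} and \ref{reduc}, we get
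$$a(R) \leq K\Big( \tau+\frac1R \Big)\tilde a(R) + KK_\tau.$$
We fix $\tau$ small and $j_0$ large, and set $a_j = a(2^j)$ for $j \geq j_0$, and $a_j=0$ for $j<j_0$. Increasing $K$ to cover the index $j_0$, we have
$$a_j \leq \frac{1}{10}\big( a_{j-1}+a_j+a_{j+1} \big) + K, \quad \forall j \in \mathbb{Z}.$$
We iterate this inequality $m$ times, and use the bound $a_j \leq K2^j$. This gives $a_j \leq (\frac{7}{20})^mK2^j + \frac{10}{7}K$. Letting $m \to +\infty$, we see that the sequence $(a_j)$ is bounded, and so is $a$.

\medskip

The upper bound in \eqref{decay} follows by summing over dyadic annuli. By Step \ref{cacc}, the functions $\eta_R$ are bounded in $H^1$ on any fixed annulus centred at the origin, for large $R$. In view of part i) and the Rellich theorem, they converge to $\eta_\infty$ in $L^r_{\rm loc}(\R^2\setminus\{0\})$. In particular,
$$R^2\int_{\mathcal{A}_R}\eta^2 \to \int_{\mathcal{A}_1}\eta_\infty^2 > 0,$$
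which gives the lower bound in \eqref{decay}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGS} F. B\'ethuel, P. Gravejat and J.-C. Saut. On the KP I transonic limit of two-dimensional Gross-Pitaevskii travelling waves. \emph{Dyn. Partial Differ. Equ.} 5 (2008).

\bibitem{dBS} A. de Bouard and J.-C. Saut. Symmetries and decay of the generalized Kadomtsev-Petviashvili solitary waves. \emph{SIAM J. Math. Anal.} 28 (1997).

\bibitem{BGSW} B. Buffoni, M. D. Groves, S.-M. Sun and E. Wahl\'en. Existence and conditional energetic stability of three-dimensional fully localised solitary gravity-capillary water waves. \emph{J. Differential Equations} 254 (2013).

\bibitem{BGW} B. Buffoni, M. D. Groves and E. Wahl\'en. A variational reduction and the existence of a fully localised solitary wave for the three-dimensional water-wave problem with weak surface tension. \emph{Arch. Ration. Mech. Anal.} 228 (2018).

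\bibitem{Craig} W. Craig. Non-existence of solitary water waves in three dimensions. \emph{Philos. Trans. Roy. Soc. London A} 360 (2002).

\bibitem{Gr1} P. Gravejat. A non-existence result for supersonic travelling waves in the Gross-Pitaevskii equation. \emph{Comm. Math. Phys.} 243 (2003).

\bibitem{Gr2} P. Gravejat. Limit at infinity and nonexistence results for sonic travelling waves in the Gross-Pitaevskii equation. \emph{Differential Integral Equations} 17 (2004).

\bibitem{Gr3} P. Gravejat. Asymptotics of the solitary waves for the generalized Kadomtsev-Petviashvili equations. \emph{Discrete Contin. Dyn. Syst.} 21 (2008).

\bibitem{GS} M. D. Groves and S.-M. Sun. Fully localised solitary-wave solutions of the three-dimensional gravity-capillary water-wave problem. \emph{Arch. Ration. Mech. Anal.} 188 (2008).

\bibitem{GW} M. D. Groves and E. Wahl\'en. Fully localised three-dimensional solitary water waves on Beltrami flows with strong surface tension. arXiv:2511.16843.

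\bibitem{LN} E. Lokharu and D. Nilsson. Nonexistence of fully localized three-dimensional solitary gravity waves. arXiv:2612.05401.

\bibitem{LH} M. S. Longuet-Higgins. On the mass, momentum, energy and circulation of a solitary wave. \emph{Proc. Roy. Soc. London A} 337 (1974).

\bibitem{Luke} J. C. Luke. A variational principle for a fluid with a free surface. \emph{J. Fluid Mech.} 27 (1967).

\bibitem{Maris} M. Mari\c{s}. Nonexistence of supersonic traveling waves for nonlinear Schr\"odinger equations with nonzero conditions at infinity. \emph{SIAM J. Math. Anal.} 40 (2008).

\bibitem{PVC} E. I. P\u{a}r\u{a}u, J.-M. Vanden-Broeck and M. J. Cooker. Three-dimensional gravity-capillary solitary waves in water of finite depth and related problems. \emph{Phys. Fluids} 17 (2005).

\bibitem{Wheeler} M. H. Wheeler. Integral and asymptotic properties of solitary waves in deep water. \emph{Comm. Pure Appl. Math.} 71 (2018).

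\end{thebibliography}

\end{document}
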